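\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\ve{\varepsilon}
\def\In{\mathrm{in}}
\def\Out{\mathrm{out}}
\def\Mid{\mathrm{mid}}
\def\ud{\overline{d}}
\def\ld{\underline{d}}
\def\sd{\mathbin{\triangle}}

\begin{document}

\title{On the density of orbits of generalized Collatz permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A generalized Collatz permutation is a bijection of $\mathbb Z$ that is affine on each residue class to some modulus. Lagarias asked whether every orbit of such a permutation has a natural density. We show that the answer is no. In fact, every decidable set of integers agrees with an orbit of such a permutation outside a set of arbitrarily small upper density.
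\end{abstract}

\maketitle

\section{Introduction}

A map $f\colon\Z\to\Z$ is a \emph{generalized Collatz function} if there are integers $d\geq 1$ and $a_i,b_i$ such that
\[
f(n)=\frac{a_in+b_i}{d}\qquad\text{for } n\equiv i \pmod d,\quad 0\leq i<d.
\]
If $f$ is bijective, we call it a \emph{generalized Collatz permutation}, and its \emph{orbits} are the sets $\{f^j(n);\ j\in\Z\}$. We measure the size of a set $A\subseteq\Z$ by its upper and lower densities
\[
\ud(A)=\limsup_{X\to\infty}\frac{\#(A\cap[-X,X])}{2X},\qquad
\ld(A)=\liminf_{X\to\infty}\frac{\#(A\cap[-X,X])}{2X}.
\]
When they coincide, their common value is the natural density of $A$. For example, both orbits of $n\mapsto n+2$ have density $1/2$.

The best known of these permutations goes back to Collatz and is given by
\[
2n\mapsto 3n,\qquad 4n+1\mapsto 3n+1,\qquad 4n-1\mapsto 3n-1.
\]
It is not known whether the orbit of $8$ is infinite. For this map and its relatives, see \cite{Co2,Si,Ve}, and for groups formed by such permutations, see \cite{Ko}. In his survey of the $3x+1$ problem, Lagarias asks whether every orbit of a generalized Collatz permutation has a natural density \cite[Problem (C5)]{La}.

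Two lines of earlier work bear on this question. The first obtains density theorems from the fact that any fixed number of iterations depends only on a residue class of the starting value. It begins with Terras \cite{Te} and includes the ergodic approach of Matthews and Watts \cite{MW}. In this way, Garcia and Tal \cite{GT} proved that orbits have density zero for a family of maps containing the $3x+1$ function.

The second line begins with Conway \cite{Co1}, who stored the registers of a machine in the exponents of finitely many primes and concluded that the iteration of generalized Collatz functions leads to undecidable problems; see also \cite{KS}. This encoding does not by itself produce irregular densities. Such a machine sees only finitely many prime exponents of its input and a bounded amount of congruence information. Every set defined in these terms has a natural density, because the exponents are bounded outside a set of arbitrarily small density.

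We answer the question of Lagarias in the negative, by showing that orbits can imitate any decidable set.

\begin{theorem}\label{thm:main}
Let $A\subseteq\Z$ be decidable and let $\ve>0$. Then there is a generalized Collatz permutation with an orbit $O$ such that $\ud(O\sd A)<\ve$. In particular, there is a generalized Collatz permutation with an orbit $O$ satisfying
\[
\ld(O)<\ve\qquad\text{and}\qquad \ud(O)>1-\ve.
\]
\end{theorem}

For the second statement, take
\[
A=\bigl\{n;\ 2^{(2j)!}\leq |n|<2^{(2j+1)!}\text{ for some } j\geq1\bigr\}.
\]
This set has lower density $0$ and upper density $1$, in both the natural and the logarithmic sense. For small $\ve$, the resulting orbit therefore has no logarithmic density either. The same conclusions hold if one counts only positive integers.

The new ingredient is a way for a Collatz map to read the digits of its input while it is in the middle of a computation. The current integer has the form $g^am$, where $m$ is the input and the exponent $a$ is the memory. We cannot remove a digit from $m$ without destroying the memory. We can, however, run a second computation centered at $1$ instead of $0$, which finds the parity of the $p$-adic valuation of $g^am-1$ and then undoes itself. If $g$ is a primitive root modulo $p^2$, suitable exponents $a$ turn these parities into the base $p$ digits of $m$.

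The other tools are known. We use Conway's encoding, Bennett's method of erasing intermediate results \cite{Be} (see \cite{Mo} for counter machines), and the idea of Lange, McKenzie and Tapp \cite{LMT} of making a computation reversible by walking around its tree of configurations.

Section \ref{Sec:Preli} sets up these tools, and Section \ref{Sec:proofmain} contains the proof of Theorem \ref{thm:main}. In Section \ref{Sec:periodic}, we prove an analogous statement for the set of periodic points. Our permutations are built for the purpose, and the results say nothing about Collatz's own permutation.

\section{Preliminaries}\label{Sec:Preli}

We write $\N=\{0,1,2,\dots\}$, and $v_p$ denotes the $p$-adic valuation. For a positive integer $W$, let $\eta(W)$ be the sum of $1/q$ over the primes $q\mid W$. The integers that are not coprime to $W$ have density at most $\eta(W)$.

Let $S$ be a finite set of \emph{states}. A \emph{rule} consists of two states $s,s'$, a residue class $R\subseteq\Z$, and a nonconstant affine map $\varphi$ with $\varphi(R)\subseteq\Z$. Then $\varphi(R)$ is again a residue class. A finite list of rules defines a \emph{Collatz graph}. Its vertex set is $S\times\Z$, and each rule contributes an edge from $(s,n)$ to $(s',\varphi(n))$ for every $n\in R$. We also allow $R$ to be a finite union of residue classes, which we split into disjoint classes. The degrees of a Collatz graph are bounded. When we speak of components and trees, we ignore the directions of the edges.

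We now attach a permutation to such a graph. Give each state $s$ one \emph{slot} for each rule starting at $s$, one for each rule ending at $s$, and one \emph{spare slot}, and order these slots cyclically. Each vertex $(s,n)$ has its own copy of the slots of $s$. Thus the set of all slots is $\Sigma\times\Z$ for a finite set $\Sigma$. Each edge occupies two slots, one at each end. Let $\alpha$ exchange the two slots of every edge and fix all unoccupied slots. Let $\rho$ move each slot to the next slot of the same vertex. Then
\[
\pi=\rho\circ\alpha
\]
is a permutation of $\Sigma\times\Z$.

\begin{lemma}\label{lemma:tour}
Let $K$ be a component of a Collatz graph which is a tree. If $K$ is finite, its slots form one cycle of $\pi$. If $K$ is infinite, none of its slots is periodic under $\pi$.
\end{lemma}

\begin{proof}
It suffices to show that a finite cycle $C$ of $\pi$ containing a slot of $K$ contains all of them. Let $y\in C$. If $y$ is unoccupied, then $\rho(y)=\pi(y)\in C$. Otherwise, the closed walk described by $C$ leaves the vertex of $y$ along the edge occupying $y$. As $K$ is a tree, the walk must come back along the same edge, and it then arrives at $\rho(y)$. Hence $C$ is invariant under $\rho$, and so under $\alpha=\rho^{-1}\circ\pi$. Since $K$ is connected, the claim follows.
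\end{proof}

Call a map of $\Sigma\times\Z$ \emph{piecewise affine} if each copy of $\Z$ splits into finitely many residue classes, each of which is mapped affinely into a single copy of $\Z$. The maps $\alpha$ and $\rho$ are piecewise affine, and this property is preserved under composition.

\begin{lemma}\label{lemma:embed}
Let $\sigma\in\Sigma$ and let $p$ be a prime. There is a bijection $\iota\colon\Sigma\times\Z\to\Z$ such that $\iota(\sigma,m)=m$ whenever $p\nmid m$, and such that $\iota\circ\tau\circ\iota^{-1}$ is a generalized Collatz permutation for every piecewise affine permutation $\tau$ of $\Sigma\times\Z$.
\end{lemma}

\begin{proof}
We still have to define $\iota$ on $\{\sigma\}\times p\Z$ and on the other $\#\Sigma-1$ copies of $\Z$. Map these $\#\Sigma$ sets by affine bijections onto the $\#\Sigma$ residue classes modulo $p\cdot\#\Sigma$ that make up $p\Z$. Then both $\iota$ and $\iota^{-1}$ are affine on residue classes.
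\end{proof}

Let $\Phi$ be an injective map from a subset of $\Z$ to $\Z$. Consider a Collatz graph with two distinguished states $\In\neq\Out$, and call the vertices in these states \emph{terminals}. We say that the graph \emph{realizes} $\Phi$ if
\begin{enumerate}
\item every component containing a terminal is a finite tree, and
\item two distinct terminals lie in the same component if and only if they are $(\In,n)$ and $(\Out,\Phi(n))$ for some $n$ in the domain of $\Phi$.
\end{enumerate}
If such a graph exists, $\Phi$ is \emph{realizable}. Translations are realizable, and so is the identity on any finite union of residue classes. Compositions of partial maps are always taken on their natural domains.

\begin{lemma}\label{lemma:closure}
If $\Phi_0$ and $\Phi_1$ are realizable, then so are $\Phi_0^{-1}$ and $\Phi_1\circ\Phi_0$. If, in addition, they have disjoint domains and disjoint images, then $\Phi_0\cup\Phi_1$ is realizable.
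\end{lemma}

\begin{proof}
Let $G_0,G_1$ be realizing graphs with disjoint sets of states. For the inverse, exchange the names $\In$ and $\Out$.

For the composition, identify the state $\Out$ of $G_0$ with the state $\In$ of $G_1$. Each component of either graph has at most one vertex in the common state. So a new component containing a terminal is either an old finite tree or two finite trees joined at one vertex. This gives (1) and (2).

For the union, identify the two states $\In$ and also the two states $\Out$. Every terminal now lies in one finite tree of $G_0$ and one of $G_1$. By disjointness, at most one of these trees contains a second terminal. The component of a terminal therefore consists of at most three finite trees joined in a row, and (1) and (2) follow.
\end{proof}

In particular, a realizable map stays realizable when we restrict it to a finite union of residue classes.

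A Collatz graph with states $\In,\Out$ will be called a \emph{program} if it has the following properties:
\begin{itemize}
\item each rule multiplies $n$ by a positive rational number;
\item at most one edge leaves each vertex;
\item no edge enters the state $\In$ or leaves the state $\Out$, and the vertices $(\In,0)$ and $(\Out,0)$ are isolated;
\item the rules involving $\In$ or $\Out$ do not change $n$, and there is a prime $z$ such that all the other rules increase $v_z(n)$ for $n\neq0$.
\end{itemize}
A \emph{sink} is a vertex which no edge leaves. The program \emph{halts} on $n$ if the directed walk from $(\In,n)$ reaches a sink. If this sink is $(\Out,n')$, then $n'$ is the \emph{output}.

\begin{lemma}\label{lemma:program}
In a program, the component of every terminal is a tree. This tree is finite if and only if it contains a sink. Consequently, a program that halts on every input and has an injective output map realizes this map.
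\end{lemma}

\begin{proof}
We may assume that $n\neq 0$ throughout the component. Since at most one edge leaves each vertex, any cycle would be a directed cycle. This is impossible because $v_z$ would increase along it. So the component is a tree, and if it is finite, it contains a sink.

Conversely, suppose it contains a sink $(s,n)$. Then the directed walk from any of its vertices ends at $(s,n)$, and has length at most $v_z(n)+2$. As the degrees are bounded, the component is finite. The last assertion follows because two terminals lie in the same component exactly when they lead to the same sink.
\end{proof}

For a first example, let $u,v>1$ be coprime integers. Consider the program with one inner state, which is entered if $v\nmid n$, replaces $n$ by $vn/u$ as long as $u\mid n$, and is left for $\Out$ when $u\nmid n$. Here $z$ can be any prime factor of $v$. By Lemma \ref{lemma:program}, this program realizes the \emph{transfer}
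\begin{equation}\label{eq:transfer}
\Psi_{u,v}\colon u^ex\longmapsto v^ex\qquad(e\in\N,\ u\nmid x,\ v\nmid x).
\end{equation}

Further programs come from register machines. Such a machine has finitely many registers with values in $\N$ and finitely many instructions. An instruction either halts, or increments a register and jumps, or tests a register. In the last case it jumps to one place if the register is zero, and otherwise decrements it and jumps to another. Every partial computable function is computed by such a machine \cite[Chapter 11]{Mi}.

Following Conway \cite{Co1}, assign distinct primes to the registers, with $g$ for the input register, and take one more prime $z$ to count the steps. The inner states of the program are the instructions. Incrementing the register $q$ becomes the rule $n\mapsto zqn$. Testing it becomes the rules $n\mapsto zn$ for $q\nmid n$ and $n\mapsto zn/q$ for $q\mid n$. We pass from $\In$ to the first instruction if $n$ is coprime to all the chosen primes other than $g$. Finally, we include one unused register, with prime $q_0$, and pass from an accepting halt to $\Out$ if $q_0\nmid n$. If $m$ is coprime to all the chosen primes, this program on input $g^am$ follows the run of the machine on input $a$ and leaves the factor $m$ unchanged.

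\section{Proof of Theorem \ref{thm:main}}\label{Sec:proofmain}

Our aim is to realize the identity map of a set $B$ that is close to $A$. The finite tree containing $(\In,m)$ will then contain $(\Out,m)$ exactly when $m\in B$, and a walk around all these trees in turn will be the required orbit. We first show how to compute with the exponent $a$ of $g^am$ without leaving anything else behind. We then use this exponent to find $m$.

\subsection{Computing in one exponent}

\begin{lemma}\label{lemma:clean}
Let $F$ be a computable function from a decidable set $D\subseteq\N$ to $\N$. Let $g\neq r$ be primes and let $\delta>0$. There is an integer $W$ coprime to $gr$, with $\eta(W)<\delta$, such that the map
\[
g^am\longmapsto g^ar^{F(a)}m\qquad\bigl(a\in D,\ \gcd(m,grW)=1\bigr)
\]
is realizable.
\end{lemma}

\begin{proof}
Take a register machine that halts on every input $a$ and accepts exactly when $a\in D$. We may arrange that on acceptance the input register holds $a$, the output register holds $F(a)$, and the other registers hold $0$. Let $T(a)$ be the number of steps.

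Turn the machine into a program, using $g$ for the input register and a prime $u$ for the output register. The output map is
\[
\Phi_u\colon g^am\longmapsto g^au^{F(a)}z^{T(a)}m,
\]
where $a\in D$ and $m$ is coprime to the primes of the program. It is injective, hence realizable by Lemma \ref{lemma:program}. Let $\Phi_v$ be the same map with a new prime $v$ in place of $u$. We choose all these primes different from $r$, and let $W$ be the product of those other than $g$. Their number depends only on the machine, so we can take them large enough that $\eta(W)<\delta$.

For $a\in D$ and $m$ coprime to $grW$, we have
\[
(\Psi_{u,vr}\circ\Phi_u)(g^am)=g^av^{F(a)}z^{T(a)}r^{F(a)}m=\Phi_v\bigl(g^ar^{F(a)}m\bigr).
\]
The required map is therefore the restriction of $\Phi_v^{-1}\circ\Psi_{u,vr}\circ\Phi_u$ to the integers coprime to $rW$. It is realizable by Lemma \ref{lemma:closure}.
\end{proof}

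\begin{lemma}\label{lemma:exponent}
Let $F\colon D\to D'$ be a computable bijection between decidable subsets of $\N$. Let $g$ be a prime and let $\delta>0$. There is an integer $W$ coprime to $g$, with $\eta(W)<\delta$, such that the map
\[
[F]_W\colon g^am\longmapsto g^{F(a)}m\qquad\bigl(a\in D,\ \gcd(m,gW)=1\bigr)
\]
is realizable. It remains realizable if $W$ is replaced by a multiple coprime to $g$.
\end{lemma}

\begin{proof}
Choose a prime $r\neq g$ with $1/r<\delta/3$, and compose the maps
\[
g^am\longmapsto g^ar^{F(a)}m\longmapsto r^{F(a)}m\longmapsto g^{F(a)}m.
\]
The first is given by Lemma \ref{lemma:clean}. The second is the inverse of the map given by that lemma for $F^{-1}$, with $g$ and $r$ exchanged. The third is $\Psi_{r,g}$. Let $W_1,W_2$ be the integers from the two applications of Lemma \ref{lemma:clean}, made with $\delta/3$ in place of $\delta$. Put $W=rW_1W_2$, and restrict the composition to the integers coprime to $W$. Passing to a multiple of $W$ is a further restriction of the same kind.
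\end{proof}

\subsection{Reading the digits}\label{subsec:digits}

Let $p$ be an odd prime. By Dirichlet's theorem, there is a prime $g>p$ that is a primitive root modulo $p^2$, and hence modulo every power of $p$.

\begin{lemma}\label{lemma:query}
For $b\in\{0,1\}$, the identity map $Q_b$ of the set
\[
\{n\in\Z;\ g\nmid n-1,\ v_p(n-1)\equiv b \pmod 2\}
\]
is realizable.
\end{lemma}

\begin{proof}
Let $g\nmid x$. By \eqref{eq:transfer}, the integer $\Psi_{p^2,g}(x)$ is divisible by $p$ if and only if $v_p(x)$ is odd. Let $J_0$ and $J_1$ be the identity maps of $\Z\setminus p\Z$ and $p\Z$, respectively. Then $Q_b$ is the conjugate of $\Psi_{p^2,g}^{-1}\circ J_b\circ\Psi_{p^2,g}$ by the translation $x\mapsto x+1$.
\end{proof}

Every multiple of $g$ lies in the domain of exactly one of $Q_0$ and $Q_1$.

We next describe a procedure that examines an unknown integer $m$ with $p\nmid m$. A \emph{question} is a pair $(y,k)$ with $k\in\N$ and $p\nmid y$. A \emph{valid answer} to it is the parity of $v_p(g^am-1)$ for any exponent $a$ such that
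\begin{equation}\label{eq:question}
a\geq1\qquad\text{and}\qquad g^ay\equiv1\pmod{p^{k+2}}.
\end{equation}
There are arbitrarily large exponents of this kind. They satisfy
\[
g^am-1\equiv g^a(m-y)\pmod{p^{k+2}}.
\]
So if $v_p(m-y)\leq k+1$, the only valid answer is the parity of $v_p(m-y)$.

The procedure works in rounds $k=0,1,2,\dots$. At the start of round $k$, it knows the integer $x$ with $0\leq x<p^k$ and $m\equiv x\pmod{p^k}$. For each digit $t\in\{0,\dots,p-1\}$ with $p\nmid x+tp^k$, it asks the two questions
\[
(x+tp^k,\,k)\qquad\text{and}\qquad(x+tp^k+p^{k+1},\,k).
\]
If $m\not\equiv x+tp^k\pmod{p^{k+1}}$, then $v_p(m-y)=k$ for both questions. Otherwise, $v_p(m-y)=k+1$ for at least one of them. The correct digit is thus the only one that receives an answer of parity different from that of $k$, and the procedure replaces $x$ by $x+tp^k$ for this digit. So that it is defined for arbitrary answers, we let it take the least admissible digit when the answers do not single one out.

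Each time the procedure has found $m$ modulo $p^{2j}$ for some $j\geq1$, it looks at the representative $x'$ of least absolute value. If $|x'|<p^j/2$, it stops and returns the \emph{guess} $x'$. With valid answers it stops at the latest when $p^j>2|m|$, and its guess depends only on $m$.

\begin{lemma}\label{lemma:guess}
The integers $m$ with $p\nmid m$ for which the guess differs from $m$ form a set of upper density at most $2/(p-1)$.
\end{lemma}

\begin{proof}
Such an integer has the form $m=x'+\ell p^{2j}$ with $j\geq1$, $|x'|<p^j/2$ and $\ell\neq0$. If $|m|\leq X$, then $|\ell|\leq2X/p^{2j}$. The number of these integers in $[-X,X]$ is therefore at most
\[
\sum_{j\geq1}p^j\cdot\frac{4X}{p^{2j}}=\frac{4X}{p-1}.\qedhere
\]
\end{proof}

\subsection{Realizing the procedure}

We now let the exponent of $g$ do two jobs at once. It records the answers received so far, and its residue class poses the next question.

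\begin{proposition}\label{prop:read}
Let $\ve>0$. There are primes $p\neq g$, an integer $W$ divisible by $p$ and coprime to $g$, a computable function $\gamma\colon\N\to\Z$, and a function $c\colon U\to\N$ on $U=\{m\in\Z;\ \gcd(m,gW)=1\}$, with the following properties:
\begin{enumerate}
\item the map $\Theta\colon m\mapsto g^{c(m)}m$, defined on $U$, is realizable;
\item the set $E=\Z\setminus\{m\in U;\ \gamma(c(m))=m\}$ satisfies $\ud(E)<\ve$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose an odd prime $p$ with $4/(p-1)<\ve/2$, and choose $g$ as in Subsection \ref{subsec:digits}.

Give the bits of a finite binary word $h$ to the procedure as its successive answers. Call $h$ \emph{open} if the procedure uses all of $h$ and then asks another question. Call $h$ \emph{final} if it uses all of $h$ and then stops. Both properties are decidable.

Go through all binary words in order of length, and lexicographically within each length. Assign to each word $h$ the least positive integer $a(h)$ that exceeds all the earlier values and, if $h$ is open, satisfies \eqref{eq:question} for the next question. The function $a$ is computable and strictly increasing. Hence its image is decidable, and $h$ can be computed from $a(h)$. For final $h$, let $\gamma(a(h))$ be the guess returned after $h$. Put $\gamma=0$ elsewhere.

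For $b\in\{0,1\}$, define $F_b(a(h))=a(hb)$ for open $h$. Let $I$ be the identity of the set $\{a(h);\ h\text{ final}\}$. These three maps are computable bijections between decidable sets. By Lemma \ref{lemma:exponent}, there is a multiple $W$ of $p$, coprime to $g$, with $\eta(W)<1/p+\ve/2$, such that $[F_0]_W$, $[F_1]_W$ and $[I]_W$ are realizable. The maps $[F_0]_W\circ Q_0$ and $[F_1]_W\circ Q_1$ have disjoint domains and disjoint images. By Lemmas \ref{lemma:closure} and \ref{lemma:query}, their union $\Phi$ is realizable. Explicitly, $\Phi$ is defined exactly at the integers $g^{a(h)}m$ with $h$ open and $m\in U$, and
\begin{equation}\label{eq:step}
\Phi\bigl(g^{a(h)}m\bigr)=g^{a(hb)}m,\qquad\text{where } b\equiv v_p\bigl(g^{a(h)}m-1\bigr)\pmod2.
\end{equation}

Let $a_0$ be the exponent assigned to the empty word. By \eqref{eq:step}, iterating $\Phi$ from $g^{a_0}m$ carries out the procedure for $m$ with valid answers. The iteration therefore ends at $g^{a(h)}m$ for a final word $h$, and we put $c(m)=a(h)$. Then $\gamma(c(m))$ is the guess for $m$, and Lemma \ref{lemma:guess} gives
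\[
\ud(E)\leq\frac{2}{p-1}+\frac1g+\eta(W)<\frac{4}{p-1}+\frac\ve2<\ve.
\]
This proves (2).

To prove (1), take a graph realizing $\Phi$ and merge its states $\In$ and $\Out$ into one state $\Mid$. Suppose that $n_0,\dots,n_s$ is a maximal chain of $\Phi$. By this we mean that $n_{i+1}=\Phi(n_i)$, that $n_0$ is not in the image of $\Phi$, and that $n_s$ is not in its domain. The $n_i$ are then distinct. The component of $(\Mid,n_0)$ consists of $s+2$ finite trees joined in a row at the vertices $(\Mid,n_i)$. It is thus a finite tree with no other vertices in the state $\Mid$.

Now add a new state $\In$, with an edge from $(\In,m)$ to $(\Mid,g^{a_0}m)$ for each $m\in U$. Also add a graph realizing $[I]_W$, identifying its input state with $\Mid$ and keeping its state $\Out$.

Consider a terminal of the resulting graph. If it is not connected to the state $\Mid$, then its component is a finite tree with no other terminal. Otherwise it is attached to a vertex $(\Mid,g^{a(h)}m)$, where $m\in U$ and $h$ is empty or final. The integer $g^{a(h)}m$ lies on a finite maximal chain. For empty $h$ this was shown above. For final $h$ it holds because each application of $\Phi^{-1}$ shortens the word. The component is obtained from the tree of this chain by attaching finite trees at single vertices, so it is a finite tree.

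Only the first member of such a chain can be attached to an input terminal, and only the last to an output terminal. Both are attached exactly when the chain runs from $g^{a_0}m$ to $g^{c(m)}m$. Hence the graph realizes $\Theta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Proposition \ref{prop:read} with $\ve/2$ in place of $\ve$. The set $\{a\in\N;\ \gamma(a)\in A\}$ is decidable; let $J$ be its identity map. By Lemma \ref{lemma:exponent}, the map $[J]_{W'}$ is realizable for some $W'$ with $\eta(W')<\ve/2$. So $\Theta^{-1}\circ[J]_{W'}\circ\Theta$ is realizable. It is the identity map of
\[
B=\{m\in U;\ \gcd(m,W')=1,\ \gamma(c(m))\in A\}.
\]

Take a graph realizing this map, and let $\pi$ be its permutation of slots. For $m\in\Z$, the component $K_m$ of $(\In,m)$ is a finite tree, and these components are distinct. By Lemma \ref{lemma:tour}, the slots of $K_m$ form one cycle $C_m$ of $\pi$.

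Let $x_m\in C_m$ be the spare slot of $(\In,m)$. Let $\beta$ be the permutation that sends each $x_m$ to $x_{m+1}$ and fixes all other slots. Then $\tau=\pi\circ\beta$ is a piecewise affine permutation. Starting from $x_m$, it moves to $\pi(x_{m+1})$ and then follows $\pi$ through the whole of $C_{m+1}$ until it reaches $x_{m+1}$. Therefore
\[
C=\bigcup_{m\in\Z}C_m
\]
is a single orbit of $\tau$.

Apply Lemma \ref{lemma:embed}, with $\sigma$ the spare slot of the state $\Out$. Then $O=\iota(C)$ is an orbit of the generalized Collatz permutation $\iota\circ\tau\circ\iota^{-1}$. An integer $m$ with $p\nmid m$ lies in $O$ if and only if $(\Out,m)$ is connected to an input terminal, that is, if and only if $m\in B$.

Finally, let $m\notin E$ be coprime to $W'$. Then $m\in U$, so $p\nmid m$, and $\gamma(c(m))=m$. Thus $m\in O$ if and only if $m\in A$. It follows that
\[
\ud(O\sd A)\leq\ud(E)+\eta(W')<\ve.\qedhere
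\]
\end{proof}

\section{Periodic points}\label{Sec:periodic}

The set of periodic points of a generalized Collatz permutation is always computably enumerable. Up to a set of small density, there is no other restriction on it.

\begin{theorem}\label{thm:periodic}
Let $A\subseteq\Z$ be computably enumerable and let $\ve>0$. There is a generalized Collatz permutation whose set $P$ of periodic points satisfies $\ud(P\sd A)<\ve$. Moreover, for every $N$, its points of period at most $N$ have upper density less than $\ve$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:read} with $\ve/2$ in place of $\ve$. Take a register machine that halts on $a$ exactly when $\gamma(a)\in A$. Turn it into a program with input prime $g$, choosing the other primes so that their product $W'$ satisfies $\eta(W')<\ve/2$. Identify the input state of this program with the output state of a graph realizing $\Theta$. In the combined graph, $\In$ denotes the input state of the graph realizing $\Theta$.

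Let $m\notin E$ be coprime to $W'$, and let $K$ be the component of the program containing its input vertex $g^{c(m)}m$. By Lemma \ref{lemma:program}, $K$ is a tree, and it is finite exactly when the machine halts on $c(m)$. As $\gamma(c(m))=m$, this happens exactly when $m\in A$. The component of $(\In,m)$ in the combined graph is obtained from $K$ by attaching one finite tree at each input vertex of $K$. So it is also a tree, and it is finite if and only if $m\in A$.

Let $\pi$ be the permutation of slots of the combined graph. Apply Lemma \ref{lemma:embed} with $\sigma$ the spare slot of $\In$, and put $f=\iota\circ\pi\circ\iota^{-1}$. By Lemma \ref{lemma:tour}, an integer $m$ as above is periodic under $f$ if and only if $m\in A$. Hence $\ud(P\sd A)\leq\ud(E)+\eta(W')<\ve$.

When such an $m$ is periodic, its period is at least the number of vertices in its component. This component contains vertices with the integers $m$ and $g^{c(m)}m$, and each edge changes $|n|+1$ by a bounded factor. A bound on the period therefore gives a bound on $c(m)$. Since $m=\gamma(c(m))$, only finitely many of these integers $m$ have period at most $N$. This proves the second assertion.
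\end{proof}

For $A=\Z$, we obtain a permutation whose periodic points have lower density greater than $1-\ve$, although the points of period at most $N$ have upper density less than $\ve$ for every $N$. Thus the behavior of a general Collatz permutation on most integers cannot be found by computing densities for a fixed number of iterations and then letting that number grow.

\begin{thebibliography}{LMT}

\bibitem[Be]{Be} C. H. Bennett, \emph{Logical reversibility of computation}, IBM J. Res. Develop. \textbf{17} (1973), 525--532.

\bibitem[Co1]{Co1} J. H. Conway, \emph{Unpredictable iterations}, Proceedings of the 1972 Number Theory Conference, University of Colorado, Boulder, 1972, 49--52.

\bibitem[Co2]{Co2} J. H. Conway, \emph{On unsettleable arithmetical problems}, Amer. Math. Monthly \textbf{120} (2013), 192--198.

\bibitem[GT]{GT} M. V. P. Garcia and F. A. Tal, \emph{A note on the generalized $3n+1$ problem}, Acta Arith. \textbf{90} (1999), 245--250.

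\bibitem[Ko]{Ko} S. Kohl, \emph{A simple group generated by involutions interchanging residue classes of the integers}, Math. Z. \textbf{264} (2010), 927--938.

\bibitem[KS]{KS} S. A. Kurtz and J. Simon, \emph{The undecidability of the generalized Collatz problem}, Theory and Applications of Models of Computation, Lecture Notes in Comput. Sci. 4484, Springer, 2007, 542--553.

\bibitem[La]{La} J. C. Lagarias, \emph{The $3x+1$ problem: an overview}, The Ultimate Challenge: The $3x+1$ Problem, Amer. Math. Soc., 2010, 3--29; arXiv:2111.02635.

\bibitem[LMT]{LMT} K.-J. Lange, P. McKenzie and A. Tapp, \emph{Reversible space equals deterministic space}, J. Comput. System Sci. \textbf{60} (2000), 354--367.

\bibitem[MW]{MW} K. R. Matthews and A. M. Watts, \emph{A generalization of Hasse's generalization of the Syracuse algorithm}, Acta Arith. \textbf{43} (1984), 167--175.

\bibitem[Mi]{Mi} M. L. Minsky, \emph{Computation: Finite and Infinite Machines}, Prentice-Hall, 1967.

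\bibitem[Mo]{Mo} K. Morita, \emph{Universality of a reversible two-counter machine}, Theoret. Comput. Sci. \textbf{168} (1996), 303--320.

\bibitem[Si]{Si} J. L. Simons, \emph{Cycles and divergent trajectories for a class of permutation sequences}, arXiv:2205.10582.

\bibitem[Te]{Te} R. Terras, \emph{A stopping time problem on the positive integers}, Acta Arith. \textbf{30} (1976), 241--252.

\bibitem[Ve]{Ve} G. Venturini, \emph{On a generalization of the $3x+1$ problem}, Adv. in Appl. Math. \textbf{19} (1997), 295--305.

\end{thebibliography}

\end{document}
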